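\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Fine structure of dipolar resonances in an optical lattice site:\\
any number of atoms in the lowest shells, and two atoms in all shells}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Polarized magnetic atoms in a lattice site demagnetize when the Zeeman energy matches an orbital excitation. The fine structure of these resonances has been computed for two chromium atoms in an anharmonic site and for three in a harmonic one. We determine it in the lowest, two-quantum shells for any number $N$ of bosons of any spin in a separable anharmonic site. All positions and strengths follow from explicit matrices whose size is at most six for every $N$. In a deep square lattice the resonance with two spin flips generically has exactly 5, 12 and 14 lines for $N=2$, $N=3$ and $N\geq4$. For two atoms we also treat the higher shells. Three of the four symmetry classes of final states are found without a basis truncation, at any scattering length, and three resonant fields give the exact on-site contact energy without a calibration of the trap. For deep sites we derive the centroids and widths of the multiplets in closed form.
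\end{abstract}

\maketitle

\section{Introduction}

The magnetic dipolar force can convert the spin of colliding atoms into orbital angular momentum. This atomic version of the Einstein--de Haas effect was predicted for spinor condensates \cite{Kawaguchi,Santos,Gawryluk} and has been observed with europium \cite{Matsui}. In a tight trap the dipolar energy is far below the vibrational spacing. The conversion then occurs only at resonant magnetic fields, at which the Zeeman energy pays for the orbital excitation \cite{Sun,Swislocki,Gorecki}.

De Paz {\it et al.} observed these resonances with chromium in an optical lattice \cite{dePaz}. They showed that the lowest one is sensitive to the occupation of a site, and they calculated its components for two and three atoms in a harmonic potential. A real site is anharmonic, which detunes collisions between bands \cite{Collin} and couples the relative motion to the center of mass \cite{Sala}. Pietraszewicz {\it et al.} included anharmonicity for two chromium atoms \cite{Pietraszewicz}. In the lowest shells of a square lattice they found one line with a change of magnetization $\Delta{\cal M}=-1$ and five lines with $\Delta{\cal M}=-2$. They treated higher shells by numerical diagonalization and proposed the fine structure as a probe of scattering lengths. An extension to more atoms was suggested there but not carried out.

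Here we solve the problem of the lowest shells for every atom number and every spin, including anharmonicity and spin-changing collisions. The five lines of Ref.~\cite{Pietraszewicz} and the three-atom formulas of Ref.~\cite{dePaz} are special cases. For two atoms we also obtain analytic results in all shells, some of them nonperturbative in the contact interaction.

Two of our tools have a history. Bosonic eigenstates that avoid a contact interaction because they are products of antisymmetric factors were constructed by S\"ut\H{o} for a periodic box \cite{Suto}, and the lowest contact-free states of a lattice site were noticed in Ref.~\cite{Pietraszewicz}. The classification of spin and orbital states by permutation symmetry is also standard \cite{Yurovsky,Harshman}. For harmonic traps and spin-independent forces, exact energies at arbitrary $N$ are known from the theory of rotating Bose gases \cite{Papenbrock,PRK}.

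Section \ref{model} specifies the model and the approximations. Section \ref{two} deals with two atoms and Sec.~\ref{many} with $N$ atoms. Section \ref{experiment} relates the results to the chromium experiment, and Sec.~\ref{final} states their limits.

\section{The model}
\label{model}

\subsection{The Hamiltonian}

We consider $N\geq2$ bosons of integer spin $S\geq1$ in an isolated site. Lengths are measured in inverse laser wave numbers and energies in recoil energies $E_R$. The field $B$ points along a principal axis $z$ of the site and is expressed as a Zeeman energy. The Hamiltonian is $H_0+H_C+B\sum_iS_z(i)+H_D$, with
\begin{align}
H_0&=\sum_i\left[-\nabla_i^2+V_x(x_i)+V_y(y_i)+V_z(z_i)\right],\\
H_C&=\sum_{i<j}\delta({\bf r}_i-{\bf r}_j)\sum_{F\ {\rm even}}8\pi a_F\,\Pi^F_{ij}.
\end{align}
Here $\Pi^F_{ij}$ projects on the pair spin $F$, and $a_F$ is the scattering length. The potentials $V_\alpha$, $\alpha=x,y,z$, are smooth, even and confining. Their real eigenfunctions are $\phi^\alpha_j$, with energies $\epsilon^\alpha_j$ counted from $\epsilon^\alpha_0=0$. The first gap and the anharmonicity are
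\begin{equation}
e_\alpha=\epsilon^\alpha_1,\qquad \chi_\alpha=2\epsilon^\alpha_1-\epsilon^\alpha_2 .
\end{equation}
We call the site square if $V_x=V_y$.

The parts of the dipolar interaction $H_D$ that lower the magnetization by one and two units are
\begin{align}
H_{d1}&=-\frac{3d^2}{2}\sum_{i<j}\frac{z(x+iy)}{r^5}\left[S_z(i)S_-(j)+S_-(i)S_z(j)\right],\\
H_{d2}&=-\frac{3d^2}{4}\sum_{i<j}\frac{x^2-y^2+2ixy}{r^5}\,S_-(i)S_-(j),
\end{align}
where $(x,y,z)={\bf r}_i-{\bf r}_j$ and $d^2$ is the dipolar constant.

\subsection{General considerations}

The initial state $|{\rm ini}\rangle$ is the lowest trap state with all spins in $m=S$. As in Refs.~\cite{dePaz,Pietraszewicz}, the dipolar energy is the smallest scale and its diagonal shifts are neglected. Let $|f\rangle$ be eigenstates of $H_0+H_C$. The spectrum in the channel $\Delta{\cal M}=-k$ is
\begin{equation}
\label{spectrum}
\sum_f|\langle f|H_{dk}|{\rm ini}\rangle|^2\,\delta(w-E_f+E_{\rm ini}).
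\end{equation}
A {\it line} is an energy $w$ with a nonzero weight, its {\it strength}. It is resonant at $B=w/k$.

With at most two spin flips, only $F=2S$ and $F=2S-2$ contribute to $H_C$. With $\psi_0$ the ground orbital, we define
\begin{equation}
U=8\pi a_{2S}\int\psi_0^4,\qquad W=8\pi(a_{2S-2}-a_{2S})\int\psi_0^4,\qquad q=\frac{2S}{4S-1},
\end{equation}
and write $U_{2S}=U$, $U_{2S-2}=U+W$. The pair state with spin and projection $2S-2$ is
\begin{equation}
\label{tau}
\sqrt{1-q}\,|S-1,S-1\rangle-\sqrt{q/2}\,\big(|S-2,S\rangle+|S,S-2\rangle\big),
\end{equation}
since the total raising operator annihilates it. Thus $|S-1,S-1\rangle$ has weight $q$ in $F=2S$ and $1-q$ in $F=2S-2$.

A {\it shell} consists of the states with given total numbers of quanta ${\bf n}=(n_x,n_y,n_z)$. Different shells are assumed to be well separated, except for the degeneracy between $x$ and $y$ in a square site, where degenerate shells are merged. We work at three levels of approximation.

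1. In Sec.~\ref{exact} the contact interaction is treated exactly.

2. In the {\it shell approximation}, $H_0+H_C$ is projected on one shell built from the exact orbitals. This neglects terms of second order in $U$ and $W$ divided by the shell spacing. The line counting of Ref.~\cite{Pietraszewicz} rests on the same approximation.

3. In the {\it deep limit} the harmonic frequencies $\omega_\alpha$ tend to infinity at fixed ratios, with $U$, $W$, $\chi_\alpha$, $N$ and ${\bf n}$ fixed. For a well of $V_0\sin^2(k_\alpha x)$ the quartic term shifts level $j$ by $-k_\alpha^2(2j^2+2j+1)/4$, so that
\begin{equation}
\label{levels}
\epsilon^\alpha_j=je_\alpha-\tfrac12\chi_\alpha\,j(j-1),\qquad \chi_\alpha=k_\alpha^2 .
\end{equation}
A harmonic direction has $\chi_\alpha=0$. Matrix elements take their oscillator values. The corrections to line positions and relative strengths are $O(1/\omega)$.

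\section{Dipolar processes of two atoms}
\label{two}

\subsection{Arbitrary separable trap}
\label{exact}

The zero-range interaction is defined by the boundary condition
\begin{equation}
\label{BP}
\Psi_F={\cal A}_F({\bf R})\left(\frac1r-\frac1{a_F}\right)+o(1),\qquad r\to0,
\end{equation}
where ${\bf R}$ is the center of mass. Let $P_x$ exchange $x_1$ and $x_2$ while leaving the other coordinates and the spins alone, and define $P_y$, $P_z$ likewise. These operators commute with $H_0$ because the trap is separable. They preserve ${\bf R}$ and $r$, and hence Eq.~(\ref{BP}). They are therefore exact symmetries of $H_0+H_C$.

The initial state is even under all three. The dipolar factors $xz$, $yz$ and $xy$ are each odd under two of them, and $x^2-y^2$ is even under all. The final states thus fall into four classes.

In the first three classes ${\cal A}_F=0$, because the right side of Eq.~(\ref{BP}) is even under every $P_\alpha$. To list their eigenstates, let $\Phi^\pm_{jl}(x_1,x_2)$ be the normalized symmetric or antisymmetric product of $\phi^x_j$ and $\phi^x_l$, and similarly for the other axes. For the class $xz$ consider
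\begin{equation}
\label{free}
\Phi^-_{j_xl_x}(x_1,x_2)\,\Phi^+_{j_yl_y}(y_1,y_2)\,\Phi^-_{j_zl_z}(z_1,z_2).
\end{equation}
These functions are eigenstates of $H_0$ and vanish at $r=0$, so they satisfy Eq.~(\ref{BP}) for every $a_F$. They are also complete in their class. The classes $yz$ and $xy$ follow by permuting the axes. Consequently {\it every line with $\Delta{\cal M}=-1$, and every line with $\Delta{\cal M}=-2$ in the class $xy$, lies at}
\begin{equation}
\label{exactlines}
w=\sum_\alpha\left(\epsilon^\alpha_{j_\alpha}+\epsilon^\alpha_{l_\alpha}\right)-{\cal U}.
\end{equation}
Here ${\cal U}=E_{\rm ini}$ is the exact contact energy of the initial pair, whose first-order value is $U$. Reflection symmetry requires $n_\alpha=j_\alpha+l_\alpha$ to be odd along the two antisymmetric axes and even along the third.

Let $B_{xz}$ and $B_{yz}$ be the lowest resonant fields in the classes $xz$ and $yz$. Let $B_*$ be the field of the $\Delta{\cal M}=-2$ resonance with final state $\Phi^-_{01}\Phi^-_{01}\Phi^+_{11}$. Then
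\[
B_{xz}=e_x+e_z-{\cal U},\qquad B_{yz}=e_y+e_z-{\cal U},\qquad 2B_*=e_x+e_y+2e_z-{\cal U}.
\]
Eliminating the trap gives
\begin{equation}
\label{calibration}
{\cal U}=2B_*-B_{xz}-B_{yz}.
\end{equation}
This identity holds for any separable trap and any scattering length. In a square site it reduces to ${\cal U}=2(B_*-B_{xz})$, twice the distance between two nearby lines.

We still have to check that these three states are coupled. At $a_{2S}=0$ the representation
\begin{equation}
\label{gauss}
r^{-5}=\frac{4}{3\sqrt\pi}\int_0^\infty t^{3/2}e^{-tr^2}dt
\end{equation}
turns each amplitude into an integral over $t$ of a product of three one-dimensional factors. Along an antisymmetric axis the factor is proportional to
\[
\iint (x_1-x_2)\,[g(x_1)-g(x_2)]\,e^{-t(x_1-x_2)^2}\phi_0^2(x_1)\phi_0^2(x_2)\,dx_1dx_2,\qquad g=\phi_1/\phi_0 .
\]
With $\phi_1>0$ for $x>0$, the Schr\"odinger equation gives $\phi_0^2g'=\epsilon_1\int_x^\infty\phi_0\phi_1>0$, so this factor is positive. Along the symmetric axis the factor is the quadratic form of a Gaussian kernel on $\phi_0^2$ or on $\phi_0\phi_1$, which is positive too. The three amplitudes are therefore nonzero in every trap.

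Moreover, the final states vanish as $r^2$ at contact, so the dipolar operator maps them to square-integrable functions. The amplitudes are thus continuous in the initial state. They remain nonzero whenever that state is close enough in norm to the noninteracting one.

\subsection{Deep lattice}
\label{deep2}

In the deep limit we can find the strengths as well, and include the fourth class. Along each axis introduce the relative and center-of-mass oscillator modes $\hat a_\mp=(\hat a_1\mp\hat a_2)/\sqrt2$. Let $|\nu\rangle$ have $\nu$ relative and $n-\nu$ center-of-mass quanta. The dipolar force does not act on the center of mass, so within a shell it creates only the state $\boldsymbol\nu={\bf n}$.

Within a nondegenerate shell, the contact interaction is diagonal in this basis and is proportional to the relative density at the origin. Counting energy from the initial state, we have in the channel $F$
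\begin{equation}
\label{Hshell}
H=\sum_\alpha(n_\alpha e_\alpha-\chi_\alpha A_\alpha)-U+U_F\,\kappa_{\boldsymbol\nu},\qquad
\kappa_{\boldsymbol\nu}=\prod_\alpha2^{-\nu_\alpha}\binom{\nu_\alpha}{\nu_\alpha/2},
\end{equation}
with $\kappa_{\boldsymbol\nu}=0$ if any $\nu_\alpha$ is odd. By Eq.~(\ref{levels}), $A=[n^2-2n+(j_1-j_2)^2]/4$ along each axis, where $j_i$ counts the quanta of atom $i$. Since $j_1-j_2=\hat a_+^\dagger\hat a_-+\hat a_-^\dagger\hat a_+$, the nonzero elements of the symmetric matrix $A$ are
\begin{equation}
\label{A}
A_{\nu\nu}=\frac{n(n-1)}4+\frac{\nu(n-\nu)}2,\qquad
A_{\nu-2,\nu}=\frac14\sqrt{\nu(\nu-1)(n-\nu+1)(n-\nu+2)} .
\end{equation}

{\it Shells with two odd $n_\alpha$.} All of them are coupled to the initial state. Indeed, the Hermite generating function gives
\[
\int e^{2xs-s^2}e^{-(1+t)x^2}dx=\sqrt{\frac{\pi}{1+t}}\;e^{-ts^2/(1+t)},
\]
and inserting $x$ in the integrand multiplies the result by $s/(1+t)$. Each one-dimensional factor arising from Eq.~(\ref{gauss}) therefore has a fixed sign for all $t>0$. The eigenstates are those of Eq.~(\ref{free}), with $0\leq j_\alpha\leq n_\alpha/2$ and $l_\alpha=n_\alpha-j_\alpha$. Expanding $(\hat a_1^\dagger-\hat a_2^\dagger)^n$ shows that they carry the fractions
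\begin{equation}
\label{binomial}
\prod_\alpha\left(2-\delta_{2j_\alpha,n_\alpha}\right)2^{-n_\alpha}\binom{n_\alpha}{j_\alpha}
\end{equation}
of the strength of the shell. Exactly $\prod_\alpha(\lfloor n_\alpha/2\rfloor+1)$ of these states are reached.

{\it Even shells along one axis.} For $\chi\neq0$, Eq.~(\ref{Hshell}) is a tridiagonal matrix on $\nu=n,n-2,\ldots,0$ with nonzero off-diagonal elements. An eigenvector is determined recursively by its component at $\nu=n$. Hence all eigenvalues are simple and this component never vanishes. If the shell is coupled at all, it has exactly $n/2+1$ lines in each of the two spin channels, for every $U_F$. Their positions and relative strengths are the poles and residues of the finite continued fraction
\begin{equation}
\cfrac{1}{w-H_{nn}-\cfrac{H_{n,n-2}^2}{w-H_{n-2,n-2}-\cdots}}\;.
\end{equation}

{\it Any nondegenerate shell.} The state $\boldsymbol\nu={\bf n}$ is an eigenvector of the contact term. It is connected to other states only by the elements $A_{n-2,n}=\sqrt{n(n-1)/8}$, one for each axis. Averaging over $F$ with weights $q$ and $1-q$ gives the centroid and variance of the multiplet:
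\begin{align}
\bar w&=\sum_\alpha\left[n_\alpha e_\alpha-\tfrac14\chi_\alpha n_\alpha(n_\alpha-1)\right]-U+\kappa_{\bf n}\left[U+(1-q)W\right],\\
\Gamma^2&=\tfrac18\sum_\alpha\chi_\alpha^2\,n_\alpha(n_\alpha-1)+q(1-q)\,\kappa_{\bf n}^2W^2 .
\label{width}
\end{align}
These formulas include $\Delta{\cal M}=-1$, for which $\kappa_{\bf n}=0$. The contact interaction enters the width only through $a_{2S-2}-a_{2S}$. In the merged shells of a square site it does not enter the width at all. There the created state has relative angular momentum 1 or 2 about $z$ and is annihilated by $H_C$.

\section{Dipolar processes of $N$ atoms}
\label{many}

\subsection{Orbital motion in an anharmonic trap}

We now take any $N$ and treat the two-quantum shells in the shell approximation. We first regard the atoms as distinguishable and impose Bose symmetry after adding the spins. Let $|ii\rangle$ have both quanta on atom $i$, in a $d$ orbital. Let $|ij\rangle=|ji\rangle$ have atoms $i$ and $j$ in $p$ orbitals. All other atoms are in the ground orbital. Three types of shell are reached.

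1. In the type $\alpha\alpha$ both quanta lie along one nondegenerate axis.

2. In the type $x^2-y^2$, which occurs in a square site, each basis state is the normalized difference of its $xx$ and $yy$ versions.

3. In the type $\alpha\beta$ with $\alpha\neq\beta$, the $d$ orbital is $d_{\alpha\beta}$ and $|ij\rangle=[p_\alpha(i)p_\beta(j)+p_\beta(i)p_\alpha(j)]/\sqrt2$.

Throughout this section $w$ is counted from the single-particle energy of $|ij\rangle$. The states $|ii\rangle$ then have single-particle energy $-\chi$, with $\chi=\chi_\alpha$ for the first two types and $\chi=0$ for the third.

Let $\hat\delta_{ij}$ be $\delta({\bf r}_i-{\bf r}_j)/\int\psi_0^4$, projected on the shell. It acts as the identity if neither atom is excited. Otherwise, for distinct $i,j,k$,
\begin{equation}
\label{rules}
\begin{aligned}
\hat\delta_{ij}|ik\rangle&=\eta\,(|ik\rangle+|jk\rangle),\\
\hat\delta_{ij}|ii\rangle&=\zeta\,(|ii\rangle+|jj\rangle)+\xi\,|ij\rangle,\\
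\hat\delta_{ij}|ij\rangle&=\xi\,(|ii\rangle+|jj\rangle)+\gamma\,|ij\rangle .
\end{aligned}
\end{equation}
The coefficients are products of the one-dimensional integrals $I_{jklm}=\int\phi_j\phi_k\phi_l\phi_m/\int\phi_0^4$. With $\eta_\alpha=I^\alpha_{0011}$ they are
\begin{equation}
\label{table}
\begin{array}{c|cccc}
 &\eta&\zeta&\xi&\gamma\\ \hline
\alpha\alpha& I_{0011}& I_{0022}& I_{0112}& I_{1111}\\
x^2-y^2\ & I_{0011}&\ I_{0022}-I_{0002}^2\ &\ I_{0112}-I_{0002}I_{0011}\ &\ I_{1111}-I_{0011}^2\\
\alpha\beta&\ (\eta_\alpha+\eta_\beta)/2\ &\eta_\alpha\eta_\beta&\sqrt2\,\eta_\alpha\eta_\beta&2\eta_\alpha\eta_\beta
\end{array}
\end{equation}
For the type $\alpha\beta$ we assume for now that $\eta_\alpha=\eta_\beta$, as holds for equivalent axes or in the deep limit. Section \ref{unequal} removes this assumption.

There are $C=N(N-1)/2$ pairs. Let $T$ be the $N\times C$ incidence matrix, whose entry is 1 if the atom belongs to the pair and 0 otherwise. Then $T^{\sf T}T-2$ connects pairs that share one atom. Summing Eq.~(\ref{rules}) over all pairs, and subtracting the initial value $C$, gives on the states $|ii\rangle$ and $|ij\rangle$
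\begin{equation}
\label{K}
\sum_{i<j}\hat\delta_{ij}-C=
\begin{pmatrix}
\zeta\,TT^{\sf T}-N+1&\xi\,T\\
\xi\,T^{\sf T}&\ \gamma+\eta\,(T^{\sf T}T+2N-6)-2N+3
\end{pmatrix}.
\end{equation}

The matrix $TT^{\sf T}$ is $N-2$ times the identity plus the matrix of ones. It follows that $T^{\sf T}T$ has eigenvalues $b_\lambda$ with multiplicities $Cf_\lambda$, where
\begin{equation}
\label{bf}
(b_0,b_1,b_2)=(2N-2,\;N-2,\;0),\qquad
(f_0,f_1,f_2)=\left(\frac1C,\;\frac2N,\;\frac{N-3}{N-1}\right).
\end{equation}
Only $\lambda\leq\min(2,N-2)$ occurs. By Young's rule the eigenspaces are the irreducible representations $[N-\lambda,\lambda]$ of the permutation group. Choose real orthonormal bases $v^{\lambda m}_{ij}$ in them. All pairs are equivalent, so $\sum_m(v^{\lambda m}_{12})^2=f_\lambda$. The states
\begin{equation}
|d\lambda m\rangle=b_\lambda^{-1/2}\sum_{i<j}v^{\lambda m}_{ij}(|ii\rangle+|jj\rangle),\qquad
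|p\lambda m\rangle=\sum_{i<j}v^{\lambda m}_{ij}|ij\rangle
\end{equation}
are orthonormal. In this basis the Hamiltonian at $W=0$ consists of the blocks
\begin{equation}
\label{h}
h_\lambda=U\begin{pmatrix}
\zeta b_\lambda-N+1&\xi\sqrt{b_\lambda}\\
\xi\sqrt{b_\lambda}&\ \gamma+\eta(b_\lambda+2N-6)-2N+3
\end{pmatrix}-\begin{pmatrix}\chi&0\\0&0\end{pmatrix}.
\end{equation}
For $\lambda=2$ there is no $d$ state, and only the lower right entry is kept. For $N=2$ the remaining state $|11\rangle-|22\rangle$ is never reached.

The dipolar term of the pair $ij$ is symmetric in the two positions. It creates the orbital state $\mu_d(|ii\rangle+|jj\rangle)+\mu_p|ij\rangle$, multiplied by a normalized spin state. The constants $\mu_d$ and $\mu_p$ are the two-atom matrix elements for the given shell and channel, and do not depend on $N$. We collect them in the vectors
\begin{equation}
{\bf D}_\lambda=\sqrt{Cf_\lambda}\,\big(\mu_d\sqrt{b_\lambda},\;\mu_p\big)^{\sf T}.
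\end{equation}

In the deep limit $I_{0011}=1/2$, $I_{0022}=3/8$, $I_{1111}=3/4$, $I_{0112}=\sqrt2/8$ and $I_{0002}=-\sqrt2/4$. All rows of Eq.~(\ref{table}) then take the form
\begin{equation}
\label{c}
\eta=\tfrac12,\qquad 2\zeta=\gamma=\tfrac12(1+c),\qquad \sqrt2\,\xi=\tfrac12(1-c),
\end{equation}
with $c=1/2$ for the type $\alpha\alpha$ and $c=0$ for the other two. Only relative motion is excited, so $(\mu_d,\mu_p)=D\,(1/2,-1/\sqrt2)$ with a single amplitude $D$. Define
\begin{equation}
\rho_\lambda=\frac{b_\lambda+2}{4},\qquad
{\bf r}_\lambda=\frac{(\sqrt{b_\lambda},\,-\sqrt2)^{\sf T}}{\sqrt{b_\lambda+2}},\qquad
{\bf s}_\lambda=\frac{(\sqrt2,\,\sqrt{b_\lambda})^{\sf T}}{\sqrt{b_\lambda+2}},
\end{equation}
with ${\bf s}_2$ omitted. Substitution gives
\begin{equation}
\label{hdeep}
h_\lambda=U\left[-N+(1+c)\rho_\lambda{\bf r}_\lambda{\bf r}_\lambda^{\sf T}+2\rho_\lambda{\bf s}_\lambda{\bf s}_\lambda^{\sf T}\right]-{\rm diag}(\chi,0),\qquad
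{\bf D}_\lambda=D\sqrt{C\rho_\lambda f_\lambda}\;{\bf r}_\lambda .
\end{equation}

\subsection{Processes with $\Delta{\cal M}=-1$}

We use round brackets for spin states. Let $|i)$ have atom $i$ in $m=S-1$ and all others in $m=S$. The orthonormal combinations
\[
|\lambda m)=b_\lambda^{-1/2}\sum_{i<j}v^{\lambda m}_{ij}\,[\,|i)+|j)\,],\qquad\lambda=0,1,
\]
have total spin $NS-\lambda$. By Schur's lemma, an orbital and a spin representation combine to a bosonic state only if they are equivalent. That state is then unique:
\begin{equation}
\label{bose}
|o\lambda\rangle\!\rangle=(Cf_\lambda)^{-1/2}\sum_m|o\lambda m\rangle\,|\lambda m),\qquad o=d,p .
\end{equation}

With one spin flip no pair has $F=2S-2$, so the Hamiltonian on these states is $h_\lambda$. The pair $ij$ creates the spin state $[\,|i)+|j)\,]/\sqrt2$. Inserting the completeness relation of the $v^{\lambda m}$ in the sum over pairs shows that $H_{d1}|{\rm ini}\rangle$ has the component $\sqrt{b_\lambda/2}\,{\bf D}_\lambda$ in the block $\lambda$. The line positions are the eigenvalues of $h_0$ and $h_1$. The strengths are the squared projections of these components on the eigenvectors.

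The shells reached here are $xz$ and $yz$. In the deep limit they have $c=\chi=0$, and ${\bf r}_\lambda$ is an eigenvector of Eq.~(\ref{hdeep}). Each shell then has the lines
\begin{equation}
\label{m1}
w=-\tfrac12NU\quad\text{with strength}\quad C|D|^2,\qquad
w=-\tfrac34NU\quad\text{with strength}\quad\tfrac14(N-2)\,C|D|^2 .
\end{equation}
The second line is absent for two atoms and is the stronger one for $N>6$.

\subsection{Processes with $\Delta{\cal M}=-2$}

Let $|ij)$ have two atoms in $m=S-1$, and let $|ii)$ have one atom in $m=S-2$. These $C+N$ states contain the lowered copies of the $N$ one-flip states. Their orthogonal complement has dimension $C$ and total spin $NS-2$. Since $H_C$ is invariant under spin rotations, the Hamiltonian for total spin $NS$ and $NS-1$ is again $h_0$ and $h_1$. The coupling $W$ acts only for total spin $NS-2$.

Let $|\tau_{ij})$ be the state (\ref{tau}) of the pair $ij$, with all other atoms in $m=S$. The total raising operator annihilates it, so it has total spin $NS-2$. The Gram matrix of these $C$ states is $1-q+(q/2)T^{\sf T}T$, with positive eigenvalues
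\begin{equation}
\sigma_\lambda=1-q+\tfrac12qb_\lambda .
\end{equation}
They therefore span the complement, and
\begin{equation}
\label{spin2}
|\lambda m)=\sigma_\lambda^{-1/2}\sum_{i<j}v^{\lambda m}_{ij}|\tau_{ij})
\end{equation}
is an orthonormal basis of it. With these spin states, Eq.~(\ref{bose}) gives five bosonic states for $N\geq4$, namely $o\lambda=d0,p0,d1,p1,p2$. There are four for $N=3$ and two for $N=2$.

On two-flip states $\Pi^{2S-2}_{ij}=|\tau_{ij})(\tau_{ij}|$. Between bosonic states all pairs contribute equally, so the term proportional to $W$ can be replaced by $WC\,\hat\delta_{12}|\tau_{12})(\tau_{12}|$. From $(\tau_{12}|\lambda m)=\sqrt{\sigma_\lambda}\,v^{\lambda m}_{12}$ we obtain
\begin{equation}
\label{reduce}
(\tau_{12}|o\lambda\rangle\!\rangle=\sqrt{\sigma_\lambda/C}\;|o\lambda\rangle,\qquad
|o\lambda\rangle=f_\lambda^{-1/2}\sum_mv^{\lambda m}_{12}\,|o\lambda m\rangle .
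\end{equation}
The required matrix elements are thus $W\sqrt{\sigma_\lambda\sigma_{\lambda'}}\,\langle o\lambda|\hat\delta_{12}|o'\lambda'\rangle$, in which the spins no longer appear.

The orbital states $|o\lambda\rangle$ are orthonormal. They are symmetric in atoms 1 and 2, and also in the remaining atoms. Any state with this symmetry is a combination of states in which atoms 1 and 2 are unexcited and of the three states
\[
\frac{|11\rangle+|22\rangle}{\sqrt2},\qquad |12\rangle,\qquad \sum_{k>2}\frac{|1k\rangle+|2k\rangle}{\sqrt{2(N-2)}} .
\]
We denote these three by ${\bf u}_1,{\bf u}_2,{\bf u}_3$, the last being absent for $N=2$. Using $T^{\sf T}Tv^{\lambda m}=b_\lambda v^{\lambda m}$, we find their nonzero components in the basis $|o\lambda\rangle$:
\begin{equation}
\label{u}
({\bf u}_1)_{d\lambda}=\sqrt{\frac{b_\lambda f_\lambda}2},\qquad
({\bf u}_2)_{p\lambda}=\sqrt{f_\lambda},\qquad
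({\bf u}_3)_{p\lambda}=(b_\lambda-2)\sqrt{\frac{f_\lambda}{2(N-2)}} .
\end{equation}
By Eq.~(\ref{rules}) the matrix of $\hat\delta_{12}$ in this basis is
\begin{equation}
\label{M}
M=1+(2\zeta-1){\bf u}_1{\bf u}_1^{\sf T}+(\gamma-1){\bf u}_2{\bf u}_2^{\sf T}
+\sqrt2\,\xi\,({\bf u}_1{\bf u}_2^{\sf T}+{\bf u}_2{\bf u}_1^{\sf T})+(2\eta-1){\bf u}_3{\bf u}_3^{\sf T}.
\end{equation}

It remains to decompose $H_{d2}|{\rm ini}\rangle$. The pair $ij$ creates $|ij)$, so the spin state that accompanies the label $\lambda m$ is the unit vector $\sum v^{\lambda m}_{ij}|ij)$. Its overlap with Eq.~(\ref{spin2}) is $\sqrt{(1-q)/\sigma_\lambda}$. The remainder has squared norm $qb_\lambda/2\sigma_\lambda$. It belongs to total spin $NS-\lambda$, the only other multiplet of the same permutation type.

This completes the solution. {\it For every $N$ and $S$ the spectrum of the shell is given by three blocks:}
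\begin{equation}
\label{main}
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
\text{total spin}\ &\text{Hamiltonian}&\ \text{component of }H_{d2}|{\rm ini}\rangle\\ \hline
NS&h_0&\sqrt{qb_0/2\sigma_0}\;{\bf D}_0\\
NS-1&h_1&\sqrt{qb_1/2\sigma_1}\;{\bf D}_1\\
NS-2&\ \bigoplus_\lambda h_\lambda+W\sigma^{1/2}M\sigma^{1/2}\ &\bigoplus_\lambda\sqrt{(1-q)/\sigma_\lambda}\;{\bf D}_\lambda
\end{array}
\end{equation}
Here $\sigma$ is diagonal with entries $\sigma_\lambda$, and the second row is absent for $N=2$.

In the deep limit, Eq.~(\ref{c}) gives $M=1-\frac12(1-c)({\bf u}_1-{\bf u}_2)({\bf u}_1-{\bf u}_2)^{\sf T}$. The last block becomes
\begin{equation}
\label{rankone}
\bigoplus_\lambda(h_\lambda+W\sigma_\lambda)-(1-c)W\,{\bf t}{\bf t}^{\sf T},\qquad
{\bf t}=\bigoplus_\lambda\sqrt{\sigma_\lambda\rho_\lambda f_\lambda}\;{\bf r}_\lambda .
\end{equation}
All mixing between permutation types is then contained in one term of rank one.

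\subsection{Inequivalent axes}
\label{unequal}

For the type $\alpha\beta$ with $\eta'=(\eta_\alpha-\eta_\beta)/2\neq0$, the states $|[ij]\rangle=[p_\alpha(i)p_\beta(j)-p_\beta(i)p_\alpha(j)]/\sqrt2$ take part as well. The first rule in Eq.~(\ref{rules}) acquires the term $\eta'(|[ik]\rangle+|[jk]\rangle)$. The same rule holds with the two kinds of states interchanged, and $\hat\delta_{ij}|[ij]\rangle=0$.

The new states form the representations $[N-1,1]$ and $[N-2,1,1]$. The latter has no spin partner. For $N\geq3$ there is thus one additional state, in the block $\lambda=1$. For a unit vector $\theta$ with $\sum_i\theta_i=0$, the $p$ state and the new state are
\[
(N-2)^{-1/2}\sum_{i<j}(\theta_i+\theta_j)|ij\rangle,\qquad N^{-1/2}\sum_{i<j}(\theta_i-\theta_j)|[ij]\rangle .
\]
Summing the rules over pairs shows that $h_1$ gains a third diagonal entry $U[3\eta(N-2)-2N+3]$. It is coupled only to the $p$ state, with matrix element $-U\eta'\sqrt{N(N-2)}$. The vector ${\bf D}_1$ has no component along it.

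In Eq.~(\ref{reduce}) the new state becomes ${\bf u}_4=\sum_{k>2}(|[1k]\rangle+|[2k]\rangle)/\sqrt{2(N-2)}$. The matrix $M$ gains the terms $(2\eta-1){\bf u}_4{\bf u}_4^{\sf T}+2\eta'({\bf u}_3{\bf u}_4^{\sf T}+{\bf u}_4{\bf u}_3^{\sf T})$. With these additions the solution holds in both channels, and the largest block has size six.

\subsection{Single site of a square lattice}

In a square site the lowest $\Delta{\cal M}=-2$ resonance consists of the types $xy$ and $x^2-y^2$. They have opposite parity under $x\to-x$ and do not mix. We count their lines in the deep limit. Both have $c=0$, and both have the same $|D|$ by the axial symmetry of the oscillator states. Section \ref{exact} shows that $D\neq0$. The only difference between them is that $\chi=0$ for $xy$.

For $N=2$ the type $xy$ has a single line, at $w=-U$, of strength $|D|^2$. For $x^2-y^2$, Eq.~(\ref{main}) gives two matrices of size two, with eigenvalues and strengths
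\begin{equation}
\label{five}
w_{F,\pm}=-U+\frac{U_F-\chi\pm\sqrt{U_F^2+\chi^2}}2,\qquad
\frac{q_F|D|^2}{2}\left(1\mp\frac{U_F}{\sqrt{U_F^2+\chi^2}}\right),
\end{equation}
where $q_{2S}=q$ and $q_{2S-2}=1-q$. These are the five lines of Ref.~\cite{Pietraszewicz}. For $U_F\gg\chi$ the strong lines $w_{F,-}$ tend to $-U-\chi/2$. The two halves of the vortex $(x+iy)^2$ thus stay half a recoil energy apart even when the contact energy dominates.

For general $N$ we now show that {\it the number of lines is}
\begin{equation}
\label{count}
5\quad(N=2),\qquad 12\quad(N=3),\qquad 14\quad(N\geq4),
\end{equation}
{\it for every $S$ and for all $(U,W,\chi)$ outside the zero set of a nonzero polynomial.} On that set the number is smaller.

For the upper bound, note that in the type $xy$ the vectors ${\bf s}_\lambda$ are eigenvectors of Eqs.~(\ref{hdeep}) and (\ref{rankone}) with zero strength. This leaves at most $1+1+3=5$ lines for $N\geq4$ and 4 for $N=3$. The type $x^2-y^2$ has at most $2+2+5=9$ and 8 lines, respectively.

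The moments of the spectrum are polynomials in $(U,W,\chi)$. Their $L\times L$ Hankel determinant is nonzero exactly when there are at least $L$ lines. It therefore suffices to find one point at which the bound is attained. For $N=2$, Eq.~(\ref{five}) provides one, with $U,\chi>0$ and small $W\neq0$.

For $N\geq3$, fix $U>0$, put $W=0$ and take $\chi$ large but finite. The $xy$ lines with $\lambda=0,1$ lie at $-NU/2$ and $-3NU/4$. Up to terms $O(U^2/\chi)$, the $x^2-y^2$ lines with $\lambda=0,1$ lie at the diagonal entries of $h_0$ and $h_1$,
\[
-\chi-\frac{N-1}2U,\qquad-\frac U2,\qquad-\chi-\frac{3N-2}4U,\qquad-\frac{N+1}2U .
\]
These six energies are distinct. Their strengths are nonzero because both components of ${\bf r}_0$ and ${\bf r}_1$ are nonzero. Each occurs once with total spin $NS-\lambda$ and once with $NS-2$.

Now switch on a small $W$. The first copy does not move. By Eq.~(\ref{rankone}) the second copy, with unit eigenvector ${\bf v}$, moves at first order by
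\[
W\sigma_\lambda\left[1-\rho_\lambda f_\lambda({\bf r}_\lambda\cdot{\bf v})^2\right].
\]
This is nonzero, since $\rho_0f_0=1/(N-1)$ and $\rho_1f_1=1/2$. We obtain twelve distinct lines, which settles $N=3$.

For $N\geq4$ each type also has a line with $\lambda=2$. At $W=0$ both lie at $w_2=(\frac12-N)U$, away from the six energies above, and their first-order shifts are equal. Their second-order shifts are
\[
W^2\sigma_2\rho_2f_2\sum_{\lambda=0,1}\sigma_\lambda\rho_\lambda f_\lambda\;{\bf r}_\lambda^{\sf T}(w_2-h_\lambda)^{-1}{\bf r}_\lambda .
\]
The last factor equals $-4/(b_\lambda U)$ for $xy$. For $x^2-y^2$ it tends to $-4/[b_\lambda(b_\lambda+2)U]$ as $\chi\to\infty$. Both terms of the sum are smaller in magnitude in the second case, so the two lines separate. This gives fourteen lines and proves Eq.~(\ref{count}).

At finite depth the four $xy$ states that were dark for $N\geq3$ can acquire a small strength. Within the shell approximation Eq.~(\ref{main}) describes them too, and the total never exceeds 18.

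\section{Comparison with the experiment}
\label{experiment}

The lowest resonance in Ref.~\cite{dePaz} is of the type $yy$. Its three-atom structure provides an independent check of Eq.~(\ref{main}). Put $N=3$, $S=3$, $c=1/2$ and $\chi=0$, so that $\sigma_0=17/11$ and $\sigma_1=8/11$. After adding back the initial energy $3U$, the coupled final states have interaction energies $9U/4$, $9U/8$ and the eigenvalues of
\[
\begin{pmatrix}
\frac94U+\frac{51}{44}W&-\frac{\sqrt{34}}{22}W\\[2pt]
-\frac{\sqrt{34}}{22}W&\frac98U+\frac6{11}W
\end{pmatrix}.
\]
These eigenvalues are
\begin{equation}
\frac{147U_6+150U_4\pm\sqrt{4201U_6^2+508U_6U_4+5092U_4^2}}{176}.
\end{equation}
All four energies coincide with the expressions that de Paz {\it et al.} compared with their measured line shape. Equation (\ref{main}) adds the anharmonic satellites and covers all higher occupations.

Equation (\ref{width}) bears on the origin of the observed widths of about 10~kHz. Reference \cite{Pietraszewicz} attributed them to fine structure on the scale of the contact energy. Reference \cite{dePaz} attributed them to tunneling in excited bands and to technical fluctuations. We use the separable fit of Ref.~\cite{Pietraszewicz}, with $V_0=25E_R$, $E_R/h=13.5$~kHz, $\omega_y/2\pi=60$~kHz and $\omega_x/2\pi=160$~kHz. Then $\chi_\alpha=\omega_\alpha^2/4V_0$ gives $\chi_y/h\simeq2.7$~kHz and $\chi_x/h\simeq19$~kHz. With $U/h\simeq10$~kHz and $a_4/a_6=64/102.5$ \cite{dePaz}, we have $W/h\simeq-3.8$~kHz.

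In Larmor frequency the root-mean-square width is $\Gamma/2h$. It is about 0.8~kHz for the shell $(0,2,0)$ and about 5~kHz for $(2,0,0)$. In this model the fine structure is therefore a substantial source of width along the tight axis, but falls an order of magnitude short of 10~kHz for the lowest resonance. These are leading-order estimates for a model potential, and they omit the saturation of weak lines at long hold times.

\section{Final remarks}
\label{final}

The lowest dipolar resonances of an anharmonic site remain a problem of bounded size as atoms are added. Equation (\ref{main}) gives their positions and strengths for every $N$ and $S$, and in a deep square lattice the number of lines saturates at fourteen. For two atoms, the exchange of single coordinates fixes three of the four classes of final states in all bands. It also gives the exact relation (\ref{calibration}) between three resonant fields and the contact energy.

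We have not solved shells with more than two quanta for $N\geq3$. For two atoms in an even shell excited along several axes, we have given the matrix and its first two moments but no closed form for the individual lines. Tunneling, tensor light shifts, nonseparable potentials and diagonal dipolar shifts are outside the model. For erbium and dysprosium the anisotropy of the short-range force also matters \cite{Li} and would have to be added.

\begin{thebibliography}{99}

\bibitem{Kawaguchi} Y. Kawaguchi, H. Saito, and M. Ueda, Phys. Rev. Lett. {\bf 96}, 080405 (2006).

\bibitem{Santos} L. Santos and T. Pfau, Phys. Rev. Lett. {\bf 96}, 190404 (2006).

\bibitem{Gawryluk} K. Gawryluk, M. Brewczyk, K. Bongs, and M. Gajda, Phys. Rev. Lett. {\bf 99}, 130401 (2007).

\bibitem{Matsui} H. Matsui, Y. Miyazawa, R. Goto, C. Nakano, Y. Kawaguchi, M. Ueda, and M. Kozuma, Science {\bf 391}, 384 (2026).

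\bibitem{Sun} B. Sun and L. You, Phys. Rev. Lett. {\bf 99}, 150402 (2007).

\bibitem{Swislocki} T. \'Swis\l ocki, T. Sowi\'nski, J. Pietraszewicz, M. Brewczyk, M. Lewenstein, J. Zakrzewski, and M. Gajda, Phys. Rev. A {\bf 83}, 063617 (2011).

\bibitem{Gorecki} W. G\'orecki and K. Rz\c{a}\.zewski, EPL {\bf 116}, 26004 (2016).

\bibitem{dePaz} A. de Paz, A. Chotia, E. Mar\'echal, P. Pedri, L. Vernac, O. Gorceix, and B. Laburthe-Tolra, {\it Resonant demagnetization of a dipolar BEC in a 3D optical lattice}, arXiv:1212.5469.

\bibitem{Collin} A. Collin, J. Larson, and J.-P. Martikainen, {\it Quantum states of p-band bosons in optical lattices}, arXiv:0910.2432.

\bibitem{Sala} S. Sala and A. Saenz, {\it Theory of inelastic confinement-induced resonances due to the coupling of center-of-mass and relative motion}, arXiv:1509.05799.

\bibitem{Pietraszewicz} J. Pietraszewicz, T. Sowi\'nski, M. Brewczyk, M. Lewenstein, and M. Gajda, {\it Spin dynamics of two bosons in an optical lattice site: a role of anharmonicity and anisotropy of the trapping potential}, arXiv:1303.5232.

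\bibitem{Suto} A. S\"ut\H{o}, {\it Exact eigenstates for contact interactions}, arXiv:cond-mat/0109538.

\bibitem{Yurovsky} V. A. Yurovsky, {\it Permutation symmetry in spinor quantum gases: selection rules, conservation laws, and correlations}, arXiv:1402.0776.

\bibitem{Harshman} N. L. Harshman, {\it One-dimensional traps, two-body interactions, few-body symmetries: II. $N$ particles}, arXiv:1505.00659.

\bibitem{Papenbrock} T. Papenbrock and G. F. Bertsch, {\it Exact solutions for interacting boson systems under rotation}, arXiv:cond-mat/0008286.

\bibitem{PRK} T. Papenbrock, S. M. Reimann, and G. M. Kavoulakis, {\it Condensates of p-wave pairs are exact solutions for rotating two-component Bose gases}, arXiv:1107.4517.

\bibitem{Li} M. Li, E. Tiesinga, and S. Kotochigova, {\it Orbital quantum magnetism in spin dynamics of strongly interacting magnetic lanthanide atoms}, arXiv:1804.10102.

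\end{thebibliography}

\end{document}
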